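\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lmm}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{df}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathfrak{A}}
\newcommand{\Hi}{\mathfrak{H}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{center}
{\LARGE\bf Swap, Recovery,\\ and Split Property\\[4pt] of Quantum Spin Chains}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\bigskip
\noindent
{\bf Abstract:}
We give a short proof of Matsui's theorem that a pure state of a quantum spin chain
with bounded entanglement entropy has the split property.
The proof consists in exchanging an interval between two copies of the chain,
and it applies to all factor states.
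We also derive the principal corollary, the split property of gapped ground states,
directly from the gap inequality. The area law, Hastings' factorization lemma
and Lieb-Robinson bounds are not used.

\section{Introduction.}\label{Intro}

A state of an infinite quantum spin chain has the {\it split property} if, up to quasi-equivalence,
the left and right halves of the chain are independent.
In \cite{Matsui}, T.~Matsui proved that pure states with bounded entanglement entropy have this property,
and he deduced that gapped ground states of finite range Hamiltonians have it as well.
These results underlie the operator algebraic approach to Lieb-Schultz-Mattis type theorems
(see \cite{OgataTasaki}). The purpose of this article is to give elementary proofs of both.

Matsui's proof of the first result truncates Schmidt decompositions, takes weak* limits of the
Schmidt vector states, and compares the representations of the limits.
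The shortest earlier route known to us goes through relative entropy.
It appears for translationally invariant factor states in Section 2 of \cite{Matsui},
following H.~Araki \cite{Araki}. R.~Liu, J.~Yi and D.V.~Else \cite[Proposition VI.1]{LiuYiElse}
treat all factor states with bounded mutual information, using lower semicontinuity
of the relative entropy. Their hypothesis is weaker than Matsui's, by the Araki-Lieb inequality.

Our proof needs neither limit states nor relative entropy.
Exchanging an interval between two copies of the chain destroys its correlations with the
rest of the first copy. The overlap between the old vector and the new one is $\tr\rho^{2}$,
where $\rho$ is the density matrix of the interval, and Jensen's inequality bounds this from below.
The formula for the overlap is the familiar swap trick \cite{Ekert,HGKM}.
Relations between the flip automorphism and type I factors go back to
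S.~Sakai \cite{Sakai} and to C.~D'Antoni and R.~Longo \cite{DAntoniLongo}.

Most of the work in \cite{Matsui} on the second result lies in carrying the area law of
M.B.~Hastings \cite{Hastings} over to infinite volume. This requires Lieb-Robinson bounds,
the factorization lemma and an iteration of entropy estimates. A.~Ukai \cite{Ukai} has given a detailed account.
We bypass the area law, and we do not reprove it.
We erase a long interval and rebuild it from its neighbourhood with the recovery map of
L.~Accardi, C.~Cecchini and D.~Petz \cite{AccardiCecchini,Petz}.
Only two bonds change their energy, and for well chosen end points the change is small.
By the gap, the rebuilt state is close to the ground state, so the erased interval was
almost independent of the left half of the chain.
Recovery maps were recently applied to Haag duality by R.~Liu and L.~van Luijk \cite{LiuLuijk}.
The device of choosing a scale at which a monotone quantity saturates is known
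from \cite{BrandaoHorodecki,Hastings}.

\bigskip
We now fix notation and state the results. Our references for operator algebras are \cite{BRI,BRII}.
Let
$$\A=\overline{\bigotimes_{\Z}M_{d}(\C)}^{\,C^{*}} .$$
We write $\A_{\Lambda}$ for the subalgebra of observables supported in $\Lambda\subset\Z$, and
$\A_{loc}$ for the union of the $\A_{\Lambda}$ with $\Lambda$ finite.
Put $L=(-\infty,0]$ and $R=[1,\infty)$.
A state $\varphi$ has GNS triple $\{\pi_{\varphi},\Omega_{\varphi},\Hi_{\varphi}\}$ and
restriction $\varphi_{\Lambda}$ to $\A_{\Lambda}$.
The norm of the restriction of a functional to $\A_{\Lambda}$ is written $\|\cdot\|_{\Lambda}$.
For finite $\Lambda$, let $\tr_{\Lambda}$ be the unnormalized trace of $\A_{\Lambda}$,
let $\rho_{\Lambda}\in\A_{\Lambda}$ be the density matrix of $\varphi_{\Lambda}$, and let
$s(\varphi_{\Lambda})=-\tr_{\Lambda}(\rho_{\Lambda}\ln\rho_{\Lambda})$.

\begin{df}
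A state $\varphi$ of $\A$ has the split property if it is quasi-equivalent to
$\psi_{L}\otimes\psi_{R}$ for some states $\psi_{L}$ of $\A_{L}$ and $\psi_{R}$ of $\A_{R}$.
\end{df}

Matsui assumes that $s(\varphi_{\Lambda})$ is bounded over all finite intervals $\Lambda$. We need only
\begin{equation}
S:=\liminf_{N\to\infty}s(\varphi_{[1,N]})<\infty .
\label{eqn:a1}
\end{equation}

\begin{theorem}\label{th:entropy}
Every state $\varphi$ of $\A$ satisfying (\ref{eqn:a1}) obeys
\begin{equation}
\|\varphi-\varphi_{L}\otimes\varphi_{R}\|\leq 2\sqrt{1-e^{-2S}}<2 .
\label{eqn:a2}
\end{equation}
If moreover $\varphi$ is a factor state, in particular if it is pure, then $\varphi$ is quasi-equivalent to
$\varphi_{L}\otimes\varphi_{R}$ and hence has the split property.
\end{theorem}

In \cite{Matsui}, purity is assumed in the abstract and in the proof, though it is not repeated in the
statement of the theorem. Some such assumption is necessary (Remark \ref{rmk:mixture}).
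Proposition \ref{pro:general} gives the part of the conclusion which holds for arbitrary states.

Next let $H=\sum_{X}\Psi(X)$ be a Hamiltonian with $\Psi(X)=\Psi(X)^{*}\in\A_{X}$.
As in \cite{Matsui}, translational invariance is not required. We assume that, for an integer $r\geq1$,
\begin{equation}
\Psi(X)=0\ \mbox{ if }\operatorname{diam}X>r,\qquad
\sup_{j\in\Z}\sum_{X\ni j}\frac{\|\Psi(X)\|}{|X|}<\infty .
\label{eqn:a3}
\end{equation}

\begin{df}
A state $\varphi$ is a gapped ground state of $H$ if there is $\gamma>0$ such that
\begin{equation}
\varphi(Q^{*}[H,Q])\geq\gamma\left(\varphi(Q^{*}Q)-|\varphi(Q)|^{2}\right),\qquad Q\in\A_{loc}.
\label{eqn:a4}
\end{equation}
\end{df}

Equivalently, $\varphi$ is a ground state whose GNS Hamiltonian $H_{\varphi}$ has kernel
$\C\Omega_{\varphi}$ and no spectrum in $(0,\gamma)$. It is well known that such a state is pure.
Indeed, $e^{itH_{\varphi}}\in\pi_{\varphi}(\A)''$ for any ground state \cite[Proposition 5.3.19]{BRII}.
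An element of the commutant therefore maps $\Omega_{\varphi}$ into $\C\Omega_{\varphi}$, and so it is a scalar.

\begin{theorem}\label{th:gap}
Let $H$ satisfy (\ref{eqn:a3}). Every gapped ground state $\varphi$ of $H$ is quasi-equivalent to
$\varphi_{L}\otimes\varphi_{R}$ and hence has the split property.
\end{theorem}

Theorem \ref{th:entropy} is proved in Section \ref{SecSwap}.
Section \ref{SecPetz} contains a finite dimensional estimate for the recovery map,
from which we obtain Theorem \ref{th:gap} in Section \ref{SecGap}.

\section{Split Property and the Swap Operator}\label{SecSwap}

We begin with a textbook criterion (cf.\ \cite[Corollary 2.6.11]{BRI}), whose proof we include for completeness.
In this section only the case $\Lambda=\emptyset$ is needed.

\begin{lmm}\label{lmm:two}
Let $\Lambda\subset\Z$ be finite.
\\
(i) If $\varphi$ and $\psi$ are disjoint states of $\A$, then $\|\varphi-\psi\|_{\Lambda^{c}}=2$.
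\\
(ii) A factor state $\varphi$ with $\|\varphi-\varphi_{L}\otimes\varphi_{R}\|_{\Lambda^{c}}<2$
is quasi-equivalent to $\varphi_{L}\otimes\varphi_{R}$.
\end{lmm}
{\it Proof:}
(i) Put $\pi=\pi_{\varphi}\oplus\pi_{\psi}$. By disjointness, $z=1\oplus(-1)$ is in the centre of $\pi(\A)''$.
Kaplansky's density theorem gives contractions $x_{i}\in\A$ with $\pi(x_{i})\to z$ weakly.
As $z$ is central, the limit is unchanged if we replace $x_{i}$ by its normalized partial trace over $\Lambda$,
which is a contraction in $\A_{\Lambda^{c}}$. Then $\varphi(x_{i})-\psi(x_{i})\to2$.

(ii) The centres of $\pi_{\varphi}(\A_{L})''$ and $\pi_{\varphi}(\A_{R})''$ are contained in that of
$\pi_{\varphi}(\A)''$. So $\varphi_{L}$, $\varphi_{R}$ and their tensor product are factor states.
Two factor states are either disjoint or quasi-equivalent, and (i) excludes the first case.
{\it End of Proof.}

\bigskip
\noindent
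{\it Proof of Theorem \ref{th:entropy}}
\\
Fix $N$ and let $e_{uv}$ be matrix units of $\A_{[1,N]}$. On $\Hi_{\varphi}\otimes\Hi_{\varphi}$ consider
$$\xi=\Omega_{\varphi}\otimes\Omega_{\varphi},\qquad
F=\sum_{u,v}\pi_{\varphi}(e_{uv})\otimes\pi_{\varphi}(e_{vu}).$$
The selfadjoint unitary $F$ exchanges the two copies of $[1,N]$:
$$F\,(\pi_{\varphi}(ab)\otimes1)\,F=\pi_{\varphi}(a)\otimes\pi_{\varphi}(b),
\qquad a\in\A_{L},\ b\in\A_{[1,N]} .$$
Thus, in the representation $\pi_{\varphi}\otimes1$ of $\A_{(-\infty,N]}$, the unit vector $\xi$ induces $\varphi$
and the unit vector $F\xi$ induces $\varphi_{L}\otimes\varphi_{R}$.
If $\lambda_{j}$ are the nonzero eigenvalues of $\rho_{[1,N]}$, convexity of the exponential gives
$$(\xi,F\xi)=\sum_{u,v}|\varphi(e_{uv})|^{2}=\sum_{j}\lambda_{j}^{2}
\geq\exp\Big(\sum_{j}\lambda_{j}\ln\lambda_{j}\Big)=e^{-s(\varphi_{[1,N]})} .$$
The projections onto two unit vectors $\xi,\eta$ are at trace norm distance
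$2\sqrt{1-|(\xi,\eta)|^{2}}$. Hence
$$\|\varphi-\varphi_{L}\otimes\varphi_{R}\|_{(-\infty,N]}\leq2\sqrt{1-e^{-2s(\varphi_{[1,N]})}} .$$
As $N\to\infty$, the left side increases to $\|\varphi-\varphi_{L}\otimes\varphi_{R}\|$. This proves (\ref{eqn:a2}),
and Lemma \ref{lmm:two} (ii) gives the second claim.
\\
{\it End of Proof of Theorem \ref{th:entropy}}

\begin{rmk}
{\rm For the split property the proof uses only $\limsup_{N}\tr\rho_{[1,N]}^{2}>0$.
The geometry of $\Z$ plays no role. One may take any partition $L\cup R$ of a countable
set of sites and any increasing sequence of finite sets exhausting $R$.}
\end{rmk}

\begin{rmk}\label{rmk:mixture}
{\rm The factor assumption cannot simply be dropped. Let $d=2$ and let $\varphi$ be the equal mixture
of the states with all spins up and all spins down. Every interval has entropy $\ln2$.
In the GNS representation, the mean values of $\sigma_{z}$ over $[1,N]$ and over $[-N,-1]$ converge strongly
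to the same operator $1\oplus(-1)$. So $\pi_{\varphi}(\A_{L})''\cap\pi_{\varphi}(\A_{R})''\neq\C1$,
which is impossible for a state quasi-equivalent to some $\psi_{L}\otimes\psi_{R}$.
One half of quasi-equivalence does hold in general.}
\end{rmk}

\begin{pro}\label{pro:general}
Every state $\varphi$ satisfying (\ref{eqn:a1}) is normal in the GNS representation $\pi$ of
$\varphi_{L}\otimes\varphi_{R}$.
\end{pro}
{\it Proof:}
Otherwise, cutting $\varphi$ by the central support of $\pi$ in $\A^{**}$, we get $t>0$ and a state $\omega$,
disjoint from all $\pi$-normal states, with $t\omega\leq\varphi$.
Entropy is concave and non-negative, so $t\,s(\omega_{[1,N]})\leq s(\varphi_{[1,N]})$ and $\omega$ satisfies (\ref{eqn:a1}).
By (\ref{eqn:a2}) and Lemma \ref{lmm:two} (i), $\omega$ is not disjoint from $\omega_{L}\otimes\omega_{R}$.
But $\omega_{L}\otimes\omega_{R}\leq t^{-2}\varphi_{L}\otimes\varphi_{R}$ is $\pi$-normal, a contradiction.
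{\it End of Proof.}

\section{Recovery Map of Accardi, Cecchini and Petz}\label{SecPetz}

In this section $\varphi$ is an arbitrary state. For finite $\Lambda$ and $x,z\in\A_{\Lambda}$ we put
$$\langle z,x\rangle_{\Lambda}=\tr_{\Lambda}\big(\rho_{\Lambda}^{1/2}z^{*}\rho_{\Lambda}^{1/2}x\big),
\qquad q_{\Lambda}(x)=\langle x,x\rangle_{\Lambda}.$$
Then $0\leq q_{\Lambda}(x)\leq\|x\|^{2}$, and the form is an inner product if $\rho_{\Lambda}$ is invertible.
If $G$ is finite and $e_{uv}$ are matrix units of $\A_{G}$, we extend $\tr_{G}$ to the partial trace
$$\tr_{G}:\A\to\A_{G^{c}},\qquad\tr_{G}(x)=\sum_{u,v}e_{vu}\,x\,e_{uv}.$$

The next lemma is a variant of known quadratic estimates for the Petz map
(see \cite{CreeSorce,GLMR}). In its proof we use the fact that a unital positive map between
$C^{*}$-algebras is a contraction.

\begin{lmm}\label{lmm:Petz}
Let a finite set $\Lambda$ be the disjoint union of $B$ and $G$. There is $k\in\A_{\Lambda}$ such that
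the map $T(x)=\tr_{G}(k^{*}xk)$ on $\A$ has the following properties.
\\
(i) $T(1)=1$, and $\varphi(T(x))=\varphi(x)$ for $x\in\A_{\Lambda}$.
\\
(ii) For $x\in\A_{B}$ and $y\in\A_{\Lambda^{c}}$ with $\|y\|\leq1$,
\begin{equation}
|\varphi(T(xy))-\varphi(xy)|^{2}\leq q_{B}(x)-q_{\Lambda}(x).
\label{eqn:c1}
\end{equation}
In particular, $q_{\Lambda}(x)\leq q_{B}(x)$ for $x\in\A_{B}$.
\end{lmm}
{\it Proof:}
Suppose first that $\rho_{\Lambda}$ is invertible. Then so is $\rho_{B}=\tr_{G}\rho_{\Lambda}$, and we take
$k=\rho_{\Lambda}^{1/2}\rho_{B}^{-1/2}$. Clearly $T(1)=1$. For $x\in\A_{\Lambda}$ we have $T(x)\in\A_{B}$ and
$\rho_{B}^{1/2}T(x)\rho_{B}^{1/2}=\tr_{G}(\rho_{\Lambda}^{1/2}x\rho_{\Lambda}^{1/2})$, that is,
\begin{equation}
\langle z,T(x)\rangle_{B}=\langle z,x\rangle_{\Lambda},\qquad z\in\A_{B},\ x\in\A_{\Lambda}.
\label{eqn:c2}
\end{equation}
The choice $z=1$ gives (i).

By (\ref{eqn:c2}), $T$ restricts to a positive semidefinite operator on the Hilbert space
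$(\A_{B},\langle\cdot,\cdot\rangle_{B})$. Its eigenvalues are at most $1$, because $T$ is a contraction
for the $C^{*}$-norm. Hence $(1-T)^{2}\leq1-T$ on this Hilbert space, and
\begin{equation}
q_{B}(T(x)-x)\leq\langle x,x-T(x)\rangle_{B}=q_{B}(x)-q_{\Lambda}(x),\qquad x\in\A_{B}.
\label{eqn:c3}
\end{equation}
For $y\in\A_{\Lambda^{c}}$ define $c(y)\in\A_{B}$ by
$$\varphi(zy)=\tr_{B}\big(\rho_{B}^{1/2}c(y)\rho_{B}^{1/2}z\big)=\langle c(y)^{*},z\rangle_{B},\qquad z\in\A_{B}.$$
The map $c$ is unital and positive. So $\|y\|\leq1$ implies $q_{B}(c(y)^{*})\leq1$, and the Schwarz inequality gives
$|\varphi(zy)|^{2}\leq q_{B}(z)$. Take $z=T(x)-x$. As $T(xy)=T(x)y$, (\ref{eqn:c3}) yields (\ref{eqn:c1}).

In general, apply the above to $(1-t)\varphi+t\tau$, where $\tau$ is the tracial state and $0<t<1$.
The resulting matrices $k_{t}$ are bounded, since $\tr_{\Lambda}(k_{t}^{*}k_{t})=\tr_{B}(1)$.
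Properties (i) and (ii) pass to any limit point $k$ as $t\to0$.
{\it End of Proof.}

\bigskip
For $j\in\Lambda$ we set
$$f_{j}(\Lambda)=\sum_{x}q_{\Lambda}(x),$$
where $x$ runs over the $d^{2}$ standard matrix units at the site $j$. By the lemma,
\begin{equation}
0\leq f_{j}(\Lambda)\leq f_{j}(B)\leq d^{2}\qquad\mbox{whenever }j\in B\subset\Lambda .
\label{eqn:c4}
\end{equation}

\section{Split Property and Spectral Gap}\label{SecGap}

Let $\varphi$ be a gapped ground state of a Hamiltonian satisfying (\ref{eqn:a3}).
We regard each block $[r(j-1)+1,rj]$ as one site, whose dimension we again call $d$.
This does not alter $\A_{L}$ or $\A_{R}$. After rescaling $H$ and $\gamma$ we may thus assume
$$H=\sum_{j\in\Z}h_{j},\qquad h_{j}\in\A_{\{j,j+1\}},\qquad\|h_{j}\|\leq1 .$$

The second half of the following proof is the usual argument of quantum error correction that a recoverable
region is decoupled from the outside (cf.\ \cite{SchumacherNielsen}).

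\begin{lmm}\label{lmm:decouple}
Let $\Lambda=[a,N]$ be the disjoint union of $B$ and $G$, with $a,N\in B$, and let $\epsilon>0$. Suppose that
\begin{equation}
f_{j}(B)-f_{j}(\Lambda)\leq\epsilon^{2}\qquad\mbox{for }j=a\mbox{ and }j=N .
\label{eqn:d1}
\end{equation}
Then $\|\varphi-\varphi_{\Lambda^{c}}\otimes\varphi_{G}\|_{\Lambda^{c}\cup G}\leq4\delta$,
where $\delta=\sqrt{2d\epsilon/\gamma}$.
\end{lmm}
{\it Proof:}
Take $k$ and $T$ from Lemma \ref{lmm:Petz}. Identify $\A_{G}$ with $M_{D}(\C)$, with matrix units
$e_{uv}=|u\rangle\langle v|$, and put $K_{uv}=ke_{uv}\in\A_{\Lambda}$. Then
\begin{equation}
T(x)=\sum_{u,v}K_{uv}^{*}xK_{uv},\qquad\sum_{u}K_{uv}^{*}K_{uw}=\tr_{G}(k^{*}k)\,e_{vw}=e_{vw}.
\label{eqn:d2}
\end{equation}
We apply (\ref{eqn:a4}) to each $K_{uv}$ and add. As $T(1)=1$, this gives
$$\gamma\sum_{u,v}\|\pi_{\varphi}(K_{uv})\Omega_{\varphi}-\varphi(K_{uv})\Omega_{\varphi}\|^{2}
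\leq\sum_{j=a-1}^{N}\big(\varphi(T(h_{j}))-\varphi(h_{j})\big).$$
The terms with $a\leq j<N$ vanish by Lemma \ref{lmm:Petz} (i).
Expand $h_{a-1}=\sum_{x}xy_{x}$ in the $d^{2}$ matrix units $x$ at the site $a$, with contractions
$y_{x}\in\A_{\{a-1\}}$. By (\ref{eqn:c1}), (\ref{eqn:d1}) and the Schwarz inequality, the term $j=a-1$
is at most $d\epsilon$. The same holds for $j=N$, by expanding at the site $N$.
Consequently the vectors
$$\xi=\sum_{u,v}\pi_{\varphi}(K_{uv})\Omega_{\varphi}\otimes|u\rangle\otimes|v\rangle,\qquad
\eta=\Omega_{\varphi}\otimes\sum_{u,v}\varphi(K_{uv})\,|u\rangle\otimes|v\rangle$$
of $\Hi_{\varphi}\otimes\C^{D}\otimes\C^{D}$ satisfy $\|\xi-\eta\|\leq\delta$.
Also $\|\eta\|\leq\|\xi\|=1$.

Represent $\A_{\Lambda^{c}\cup G}$ on this space by $yb\mapsto\pi_{\varphi}(y)\otimes1\otimes b$, for
$y\in\A_{\Lambda^{c}}$ and $b\in\A_{G}$. By (\ref{eqn:d2}),
$$\big(\xi,(\pi_{\varphi}(y)\otimes1\otimes e_{vw})\xi\big)=\sum_{u}\varphi(K_{uv}^{*}\,y\,K_{uw})=\varphi(ye_{vw}),$$
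so $\xi$ induces $\varphi$. The vector $\eta$ induces $\varphi_{\Lambda^{c}}\otimes\omega$ for a positive
functional $\omega$ on $\A_{G}$. Therefore
$\|\varphi-\varphi_{\Lambda^{c}}\otimes\omega\|_{\Lambda^{c}\cup G}\leq2\delta$.
Restriction to $\A_{G}$ gives $\|\varphi_{G}-\omega\|\leq2\delta$, and the triangle inequality proves the claim.
{\it End of Proof.}

\bigskip
\noindent
{\it Proof of Theorem \ref{th:gap}}
\\
Put $\epsilon=\gamma/(32d)$, so that $4\delta=1$. It remains to arrange (\ref{eqn:d1}) for arbitrarily long
intervals $G$ with a fixed left end. For this we use only the monotonicity (\ref{eqn:c4}).

The sequence $g(m)=\limsup_{N\to\infty}f_{N}([m,N])$ is bounded and non-decreasing.
So we can fix $a\geq1$ such that
$$g(m)-g(a)<\epsilon^{2}\qquad\mbox{for all }m\geq a .$$
The sequence $n\mapsto f_{a}([a,n])$ is bounded and non-increasing. So we can fix $n\geq a$ such that
\begin{equation}
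f_{a}([a,n])-f_{a}([a,N])<\epsilon^{2}\qquad\mbox{for all }N\geq n .
\label{eqn:d3}
\end{equation}
Now let $m\geq n+2$ be arbitrary. Along a sequence $N\to\infty$ on which $f_{N}([a,N])$ tends to $g(a)$,
the upper limit of $f_{N}([m,N])$ is at most $g(m)$. Hence there is $N\geq m$ with
\begin{equation}
f_{N}([m,N])-f_{N}([a,N])<\epsilon^{2}.
\label{eqn:d4}
\end{equation}
Take
$$\Lambda=[a,N],\qquad B=[a,n]\cup[m,N],\qquad G=[n+1,m-1].$$
Since $f_{a}(B)\leq f_{a}([a,n])$ and $f_{N}(B)\leq f_{N}([m,N])$, the inequalities (\ref{eqn:d3}) and (\ref{eqn:d4})
imply (\ref{eqn:d1}). As $L\subset\Lambda^{c}$ and $G\subset R$, Lemma \ref{lmm:decouple} gives
$$\|\varphi-\varphi_{L}\otimes\varphi_{R}\|_{L\cup[n+1,m-1]}\leq1 .$$
Here $n$ does not depend on $m$. Letting $m\to\infty$ we obtain
$\|\varphi-\varphi_{L}\otimes\varphi_{R}\|_{[1,n]^{c}}\leq1$.
The state $\varphi$ is pure, so Lemma \ref{lmm:two} (ii) applies.
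\\
{\it End of Proof of Theorem \ref{th:gap}}

\end{document}
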